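\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{How much climate adaptation can a panel reveal?\\ Sharp bounds without a climate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptation to climate change is often measured by the gap between long-difference and fixed effects estimates. Ghanem, Pretis and Schuurman (2026) show that this gap is an unknown multiple of true adaptation, at most one in absolute value when climate and weather shocks covary non-negatively. We find the exact range of the multiple under the same assumptions. For stationary shocks whose autocorrelations do not rise with the lag, it is at most $(\sqrt{T-1}-1)/(\sqrt{T-1}+1)$, or 66\% in a panel of $T=25$ years, for every climate process and averaging window $\tau$. If climate may instead respond freely to past shocks, the gap can overstate adaptation, with either sign, by a factor of about $(1+\sqrt{2\tau})/2$. We then derive the sharp identified set when shocks are assumed only to be forecast errors. Under a rank condition on observed weather, the long-run response and the sign of adaptation are identified, and the absence of adaptation is equivalent to a testable restriction. The size of adaptation has a sharp lower bound, which equals the truth for a broad class of climate processes.
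\end{abstract}

\section{Introduction}

Projections of climate damages turn on whether people respond differently to a lasting change in climate than to one unusual year. Since Dell, Jones and Olken (2012) and Burke and Emerick (2016), this difference has often been measured by subtracting a fixed effects (FE) estimate from a long-difference (LD) estimate. Ghanem, Pretis and Schuurman (2026), henceforth GPS, prove that the result is true adaptation times a factor that depends on the unobserved climate process. We call this factor the \emph{capture ratio}. Their results place it in $[-1,1]$ under two covariance restrictions, and their simulations suggest that it is often far below one. This paper asks how large the ratio can be, and how much any other method could recover from the same data.

We first determine the exact range of the capture ratio under the assumptions of GPS. It is the interval $(-1,(1-\sqrt\rho)/(1+\sqrt\rho)]$, where $\rho$ is the share of within-unit shock variation that LD retains. The upper bound does not involve the climate process. Under a weak condition on the autocorrelation of shocks, it implies that a 25-year panel misses at least a third of adaptation. With white-noise shocks, replacing LD by another linear filter does not help.

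The covariance restrictions can fail when climate responds to past weather, as in the unit-root example of GPS. We therefore replace them with the requirement that shocks be forecast errors, and obtain the exact range of each estimator's weight on the short-run response. The LD--FE gap is then no longer a lower bound on adaptation, and its worst case grows with the averaging window.

Next, we characterize everything that the data reveal under the forecast-error assumption. Given a rank condition that can be checked on weather data, the long-run response and the sign of adaptation are point identified. With constant shock variance, the largest share of adaptation that any method can guarantee is the largest squared canonical correlation between observed weather and its shocks. In both analytical examples of GPS, the sharp lower bound equals true adaptation. We also give a testable restriction that is equivalent to no adaptation, whereas equality of the LD and FE estimands is only implied by it.

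The decomposition from which we start is due to GPS. Ng and Gospodinov (2026) also point out that long- and short-run estimates can look alike when the trend in temperature is weak, and M\'erel and Gammans (2021) obtain a weighted-average representation for nonlinear panel models. Lemoine (2018) bounds long-run effects using a dynamic model of the agent's decisions. Bento et al.\ (2023) and Gospodinov, Lopez Gaffney and Ng (2025) estimate both responses after choosing a filter that defines climate. We keep the outcome model of GPS and leave the law of climate unspecified.

Our identification analysis borrows from the literature on errors in variables. The use of lagged levels as instruments goes back to McCallum (1976), Anderson and Hsiao (1981) and Griliches and Hausman (1986). The restriction we test is of the kind introduced by Chamberlain (1982). Bounds based on the positive semidefiniteness of latent covariance matrices appear in Klepper and Leamer (1984) and, when the error itself affects the outcome, in Chalak and Kim (2021). Those bounds assume classical errors, whereas our shocks may feed into all later values of the signal. Assigning as much variance as possible to noise is the idea behind the canonical decomposition of Hillmer and Tiao (1982).

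\section{Sharp bounds on comparisons of LD and FE}

This section bounds the capture ratio, first under the covariance restrictions of GPS and then without them. Proofs are in Appendix \ref{app:proofs}.

\subsection{Setup}

Units are i.i.d.\ and observed for $T\ge3$ periods. We drop the unit index and stack periods into vectors. Observed weather is $x=c+w$, where climate $c$ and the shock $w$ are latent. The outcome follows the model of GPS,
\begin{equation}\label{eq:model}
y=\theta_Sw+\theta_Lc+\alpha\iota+\varepsilon=\theta_Lx-\delta w+\alpha\iota+\varepsilon,\qquad E[\varepsilon x']=0 .
\end{equation}
Here $\iota$ is a vector of ones, $\alpha$ is an unrestricted unit effect, and $\delta\equiv\theta_L-\theta_S$ is the extent of adaptation. All variables have finite second moments. The orthogonality condition is implied by strict exogeneity. Time effects can be accommodated by centering all variables period by period.

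We write $e_t$ for the $t$th unit vector and $\Delta x_t=x_t-x_{t-1}$. For matrices, $A\succeq B$ means that $A-B$ is positive semidefinite, and $\diag K$ is the diagonal part of $K$.

\subsection{Definitions: filters and the capture ratio}

A \emph{filter} is a symmetric matrix $Q\succeq0$ with $Q\iota=0$, scaled so that its largest eigenvalue is one. Its estimand is $\beta(Q)=E[x'Qy]/E[x'Qx]$. FE and LD correspond to
\[
M=I-\iota\iota'/T\qquad\text{and}\qquad P=\ell\ell'/(2\tau),
\]
where $1\le\tau\le T/2$ and $\ell_t$ equals $-1$ in the first $\tau$ periods, $1$ in the last $\tau$ periods, and $0$ otherwise. Regressions on differenced decadal averages or on low-frequency projections are also of this form. Let
\[
V_Q=E[x'Qx],\qquad N_Q=E[x'Qw],\qquad W_Q=E[w'Qw],\qquad \omega(Q)=N_Q/V_Q .
\]
Eq.\ \eqref{eq:model} gives $\beta(Q)=\theta_L-\delta\,\omega(Q)$, so $\omega(Q)$ is the weight on $\theta_S$. Hence
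\begin{equation}\label{eq:kappa}
\beta(Q)-\beta(M)=\kappa(Q)\,\delta,\qquad \kappa(Q)\equiv\omega(M)-\omega(Q).
\end{equation}
The capture ratio is $\kappa(Q)$. For $Q=P$, Eq.\ \eqref{eq:kappa} is Corollary 2.2 of GPS, in whose notation $\kappa(P)=1-\omega_S^{LD}-\omega_L^{FE}$.

\subsection{How much adaptation can the comparison capture?}

The attenuation result of GPS (their Corollary 2.1) rests on the restrictions
\begin{equation}\label{eq:sign}
E[c'Mw]\ge0\qquad\text{and}\qquad E[c'Qw]\ge0,
\end{equation}
with $Q=P$. It bounds the two weights separately, which gives $|\kappa(P)|\le1$. Bounding them jointly gives the exact range.

\begin{proposition}\label{prop:ceiling}
Let $Q$ be a filter with $W_Q>0$, and let $\rho=W_Q/W_M$.
\begin{enumerate}[(i)]
\item If Eq.\ \eqref{eq:sign} holds, then
\[
-1<\kappa(Q)\le\frac{1-\sqrt\rho}{1+\sqrt\rho}.
\]
\item For every distribution of $w$, some climate process independent of $w$ and satisfying Eq.\ \eqref{eq:sign} attains the upper bound. For $Q=P$, such processes attain every value in the interval.
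\end{enumerate}
\end{proposition}

The two estimators cannot both be close to their targets. LD needs climate to dominate the variation that it retains, but that variation is also part of what FE uses. The best compromise leaves each estimator with weight $\sqrt\rho/(1+\sqrt\rho)$ on the wrong parameter.\footnote{When $c$ and $w$ are uncorrelated, the two weights are proportions whose odds ratio is at most $1/\rho$. The bound is then Yule's (1912) coefficient of colligation at that odds ratio.} The next result removes the unknown $\rho$.

\begin{corollary}[Universal ceiling]\label{cor:ceiling}
Suppose that $W_Q>0$ and Eq.\ \eqref{eq:sign} holds. Suppose further that either (a) $Q=P$ and $E[(w_t-w_s)^2]$ is a nondecreasing function of $|t-s|$, or (b) $Q$ is any filter and $E[ww']=\sigma^2I$. Then
\[
\kappa(Q)\le\bar\kappa_T\equiv\frac{\sqrt{T-1}-1}{\sqrt{T-1}+1}.
\]
With white-noise shocks, $\kappa(P)=\bar\kappa_T$ is attainable for every $\tau$.
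\end{corollary}

Condition (a) covers white noise and every stationary AR(1) with a positive coefficient. The ceiling rises slowly with the length of the panel:
\begin{center}
\begin{tabular}{lcccccc}
\hline
$T$&10&25&40&50&100&362\\
$\bar\kappa_T$&0.50&0.66&0.72&0.75&0.82&0.90\\
\hline
\end{tabular}
\end{center}

\begin{remark}[Linear trends]
Ordinary climate processes come close to the ceiling. Take unit-specific linear trends, independent white-noise shocks, $T=25$ and $\tau=8$. Then $\kappa(P)=(1+S)^{-1}-(1+LS)^{-1}$, where $S=E[c'Mc]/W_M$ and $L=24\cdot1156/1300$. The maximum over $S$ is $0.64$. As trends become strong, the bias of LD vanishes but $\kappa(P)$ tends to zero, because FE also converges to $\theta_L$.
\end{remark}

\subsection{Feedback from weather to climate and the choice of $\tau$}

Eq.\ \eqref{eq:sign} fails in the unit-root example of GPS. It also fails in their main simulation, so the ratio of about $0.7$ reported there does not conflict with Corollary \ref{cor:ceiling}. We now drop Eq.\ \eqref{eq:sign} and formalize the idea that climate is expected weather.

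\begin{assumption}[Shocks are forecast errors]\label{as:fe}
$E[ww']=D$ is diagonal with entries $\sigma_t^2>0$, and $E[c_sw_t]=0$ for all $s\le t$.
\end{assumption}

The orthogonality conditions hold whenever $c_t$ is the expectation of $x_t$ given an increasing information set that includes past weather. Agents may know more than the econometrician, and climate may respond to earlier shocks in any way. Both analytical examples of GPS satisfy the assumption. Their simulation need not, since it defines climate as a moving average that may not be an optimal forecast.

We say that there is \emph{constant variance} if $\sigma_t^2=\sigma^2$ for all $t$, \emph{non-negative feedback} if all entries of $E[cw']$ are non-negative, and \emph{no feedback} if $E[cw']=0$. Let $H_j=\sum_{k=1}^j1/k$, with $H_0=0$. For a filter $Q$, define
\[
\pi_t=\min\{b'Qb:\ b_t=1,\ b_s=0\text{ for }s<t\},\qquad \Pi_Q=\sum_t\sigma_t^2\pi_t,\qquad h_Q=\sqrt{W_Q/\Pi_Q}.
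\]

\begin{proposition}\label{prop:feedback}
Fix $D$, and consider all processes that satisfy Assumption \ref{as:fe}.
\begin{enumerate}[(i)]
\item For every filter $Q$, the range of $\omega(Q)$ is exactly $[(1-h_Q)/2,\,(1+h_Q)/2]$.
\item Under constant variance, $h_P=\sqrt{2\tau}$ and $h_M=\sqrt{(T-1)/(T-H_T)}$.
\item Under constant variance and non-negative feedback, the range of $\omega(P)$ is exactly $[(1-\sqrt2)/2,\,(1+\sqrt2)/2]$.
\item Let $h=\sqrt{2\tau}$ for the class in (ii) and $h=\sqrt2$ for the class in (iii). Over either class,
\begin{gather*}
\frac{1+h}2-\frac{12(1+H_{\tau-1})}{T-H_T}\le\sup\kappa(P)\le\frac{h_M+h}2,\\
-\frac{h_M+h}2\le\inf\kappa(P)\le-\frac{1+h}2 .
\end{gather*}
The extremes of $\kappa(P)$ are thus $\pm(1+h)/2+O(\log T/T)$, uniformly in $\tau$.
\end{enumerate}
\end{proposition}

Feedback affects the two estimators very differently. With $T=25$, the FE weight can leave $[0,1]$ by at most $0.033$. With $\tau=10$, the LD weight ranges from $-1.74$ to $2.74$, and the proof shows that the largest capture ratio lies between $2.56$ and $2.77$. Even if a hot year never lowers expected temperature, the gap can overstate adaptation by about 21\% in a long panel. We do not have a closed form for the extremes of $\kappa(P)$ at finite $T$, but Appendix \ref{app:exact} reduces them exactly to a problem in four variables.

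\section{Identifying adaptation without a climate model}

We now turn from particular estimators to the information in the data. Let $\Sigma=E[xx']$ and $\Gamma=E[yx']$. Assumption \ref{as:fe} implies that $\Sigma$ is nonsingular. Some restriction on the shocks is needed: any values $(\vartheta,d)$ of $(\theta_L,\delta)$ with $d\ne0$ satisfy Eq.\ \eqref{eq:model} if the shock is taken to be $(\vartheta x-\Gamma\Sigma^{-1}x)/d$.

\subsection{What do the data identify?}

The sharp identified set $\Theta$ consists of the values $(\vartheta,d)$ of $(\theta_L,\delta)$ for which some latent variables satisfying Eq.\ \eqref{eq:model} and Assumption \ref{as:fe} generate the observed distribution of $(x,y)$.

\begin{proposition}\label{prop:set}
Suppose that Assumption \ref{as:fe} holds.
\begin{enumerate}[(i)]
\item $(\vartheta,0)\in\Theta$ if and only if $M(\vartheta\Sigma-\Gamma)=0$.
\item For $d\ne0$, $(\vartheta,d)\in\Theta$ if and only if some upper triangular matrix $K$ satisfies
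\begin{equation}\label{eq:set}
MK=M(\vartheta\Sigma-\Gamma),\qquad dK_{tt}>0\ \text{ for all }t,\qquad \Sigma\succeq K'(d\diag K)^{-1}K .
\end{equation}
\item Maintaining constant variance, no feedback or $E[\varepsilon w']=0$, in any combination, leaves (i) unchanged. In (ii) it adds, respectively, the conditions that $K_{tt}$ is constant, that $K$ is diagonal, and that
\[
d\,M(\diag K)M\preceq\Omega(\vartheta)\equiv M\,E[(y-\vartheta x)(y-\vartheta x)']\,M .
\]
\end{enumerate}
\end{proposition}

Although these conditions involve only second moments, the proof reproduces the entire distribution of the data. For centered Gaussian data the constructed variables are Gaussian, so the set remains sharp if orthogonality is strengthened to mean independence.

The set has a simple form under either of two conditions on observed weather:
\begin{enumerate}
\item[(C1)] $E[x_s\Delta x_t]\ne0$ for some $s\le t-2$.
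\item[(C2)] The off-diagonal entries of $\Sigma$ are not all equal.
\end{enumerate}
The first implies the second. Let $R_j$ be the largest canonical correlation between $(x_1,\dots,x_j)$ and $(w_1,\dots,w_j)$, computed from uncentered moments.

\begin{corollary}\label{cor:set}
Suppose that Assumption \ref{as:fe} holds, and that either (C1) holds, or (C2) holds and no feedback is maintained. Then every $(\vartheta,d)\in\Theta$ has $\vartheta=\theta_L$, and $d$ is positive, zero or negative according as $\delta$ is. If $\delta\ne0$, the following hold.
\begin{enumerate}[(i)]
\item The identified set for adaptation contains $\{d:d/\delta\ge R_T^2\}$ and is contained in $\{d:d/\delta\ge R_{T-1}^2\}$.
\item If constant variance or no feedback is maintained, it equals $\{d:d/\delta\ge R_T^2\}$.
\item If constant variance and $E[\varepsilon w']=0$ are maintained, it shrinks to
\[
\{d:\ R_T^2\le d/\delta\le1+\lambda_\varepsilon/(\delta^2\sigma^2)\},
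\]
where $\lambda_\varepsilon=\min\{E[(z'\varepsilon)^2]:z'\iota=0,\ z'z=1\}$.
\end{enumerate}
\end{corollary}

Part (ii) answers the question in our title. The data reveal the share $R_T^2$ of adaptation, and no method that never overstates adaptation can report more.

\subsection{Quantifying adaptation}

Differencing Eq.\ \eqref{eq:model} and using Assumption \ref{as:fe} gives
\begin{equation}\label{eq:iv}
E[x_s(\Delta y_t-\theta_L\Delta x_t)]=\begin{cases}0,&s\le t-2,\\ \delta\sigma_{t-1}^2,&s=t-1.\end{cases}
\end{equation}
Under (C1), the first line yields $\theta_L$ by instrumental variables. Let $\Sigma_0$ be the leading $(T-1)\times(T-1)$ block of $\Sigma$, and let $K_0$ be the upper triangular matrix with entries
\[
E\big[x_s\{(y_T-\theta_Lx_T)-(y_t-\theta_Lx_t)\}\big]=\delta E[w_tx_s],\qquad t\le s\le T-1,
\]
in row $t$ and column $s$. For $\delta\ne0$, the bound $\delta R_{T-1}^2$ is the eigenvalue of largest modulus of
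\begin{equation}\label{eq:eig}
\Sigma_0^{-1/2}K_0'(\diag K_0)^{-1}K_0\,\Sigma_0^{-1/2}.
\end{equation}
This is a locally Lipschitz function of observable moments, so its sample analogue is $\sqrt n$-consistent in a sample of $n$ units with finite fourth moments.

\begin{corollary}\label{cor:exact}
Suppose that Assumption \ref{as:fe} holds.
\begin{enumerate}[(i)]
\item Suppose that $c=Aw+F\lambda$, where $A$ is strictly lower triangular, $F$ is a nonrandom $T\times q$ matrix with $q\le T-2$, and $\lambda$ is random. Then $R_{T-1}=R_T=1$.
\item If $Q$ is a filter and Eq.\ \eqref{eq:sign} holds, then $|\kappa(Q)|<R_T^2$.
\end{enumerate}
\end{corollary}

In part (i) the lower bound equals true adaptation, although the researcher knows none of $A$, $F$ and $q$. The class includes polynomial trends, common breaks at unknown dates, autoregressions and their combinations, up to dimension $T-2$. Part (ii) says that $\delta R_T^2$ is strictly closer to $\delta$ than the LD--FE gap whenever $\delta\neq0$ and the covariance restrictions of GPS hold. Four examples with $\delta\ne0$ illustrate these results.

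\medskip\noindent\emph{Linear trends.} Let $c_t=\mu+gt$, with $(\mu,g)$ orthogonal to $w$, $E[\mu g]=0$ and $E[g^2]>0$. Then $E[x_1\Delta x_3]=E[g^2]$, so (C1) holds. Since $q=2$, the bound equals $\delta$ for $T\ge4$.

\medskip\noindent\emph{Climate normals.} Let $c_t=m^{-1}\sum_{j=1}^mx_{t-j}$ with $2\le m\le T-2$, and let Assumption \ref{as:fe} hold. Corollary \ref{cor:exact}(i) applies with $\lambda$ equal to the $m$ initial values. The projection of $\Delta x_{m+2}$ on $x_1,\dots,x_m$ has coefficient $-(m-1)/m^2$ on $x_1$. Hence (C1) holds, and the bound equals $\delta$.

\medskip\noindent\emph{Unit root.} If $c_t=x_{t-1}$, then (C1) fails, but the sharp bound is still $\delta$. Take any $(\vartheta,d)\in\Theta$, with latent variables $c^\dagger,w^\dagger$. Since $E[x_2\Delta x_3]=0$, Eq.\ \eqref{eq:iv} gives $d\,E[w_2^{\dagger2}]=E[x_2\Delta y_3]=\delta\sigma_2^2$. The decomposition $w_2=w_2^\dagger+(c_2^\dagger-x_1)$ is orthogonal, so $E[w_2^{\dagger2}]\le\sigma_2^2$. Thus $d/\delta\ge1$.

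\medskip\noindent\emph{Random walk plus noise.} Let $c$ be a random walk with innovation variance $\sigma_c^2>0$, and maintain no feedback and constant variance. Then (C2) holds. Correlating $\Delta x_2$ with $\Delta w_2$ shows that $R_T^2\ge2\sigma^2/(2\sigma^2+\sigma_c^2)$, which exceeds $0.98$ when $\sigma_c\le\sigma/5$.

\subsection{Testing adaptation}

GPS stress that $\beta(P)=\beta(M)$ can hold despite adaptation. Consider instead
\[
\mathcal H:\quad M\Gamma=\theta M\Sigma\ \text{ for some }\theta .
\]

\begin{corollary}\label{cor:test}
Suppose that Assumption \ref{as:fe} holds.
\begin{enumerate}[(i)]
\item If $\delta=0$, then $\mathcal H$ holds. If $\mathcal H$ holds, then no valid test of $\delta=0$ rejects with probability above its level.
\item Under (C1), or under (C2) and no feedback, $\mathcal H$ is equivalent to $\delta=0$.
\end{enumerate}
\end{corollary}

Thus $\mathcal H$ fails under every alternative that any test could detect. Under (C1) one degree of freedom suffices, because summing the second line of Eq.\ \eqref{eq:iv} over $t$ gives $\delta$ times a strictly positive number. Without feedback, the analysis can be done by adding one regressor to the FE regression.

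\begin{proposition}\label{prop:power}
Suppose that Assumption \ref{as:fe}, (C2), constant variance and no feedback hold. Let $p=\Sigma^{-1}x$.
\begin{enumerate}[(i)]
\item The population FE regression of $y$ on $x$ and $p$ has coefficients $\theta_L$ and $-\delta\sigma^2$. The sharp bound is $\delta R_T^2=\delta\sigma^2/\lambda_{\min}(\Sigma)$.
\item Suppose further that $\varepsilon$ is independent of $(c,w)$, with mean zero and variance $\sigma_\varepsilon^2I$, $\sigma_\varepsilon^2>0$. Against $\delta=b/\sqrt n$, the two-sided $t$-test on $p$, with $\Sigma$ estimated, has asymptotic power at least that of the $t$-test of $\beta(Q)=\beta(M)$, for every filter $Q\ne M$.
\end{enumerate}
\end{proposition}

The test in (ii) has no tuning parameter. It is at least as powerful as the LD--FE test even if $\tau$ is chosen with knowledge of the climate process.

\section{Implications for empirical practice}

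\noindent\textbf{No averaging window removes the attenuation.} Under the conditions of Corollary \ref{cor:ceiling}, $|\delta|\ge|\beta(P)-\beta(M)|/\bar\kappa_T$ whenever the gap has the right sign. In a 25-year panel the gap should then be multiplied by at least $1.5$.

\bigskip\noindent\textbf{The gap is not automatically conservative.} If expectations respond to past weather, the gap can exceed true adaptation or have the opposite sign. Proposition \ref{prop:feedback} shows by how much.

\bigskip\noindent\textbf{An assumption on shocks can replace a model of climate.} A researcher who regards shocks as forecast errors can check (C1), estimate $\theta_L$ and test for adaptation using Eq.\ \eqref{eq:iv}, and report the bound from Eq.\ \eqref{eq:eig}.

\bigskip\noindent\textbf{Identification does not guarantee precision.} When climate varies little, the instruments in Eq.\ \eqref{eq:iv} are weak, and we have not studied finite-sample performance. Our results also maintain a scalar regressor and homogeneous responses.

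\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Anderson, T.~W., and C.~Hsiao (1981). Estimation of dynamic models with error components. \emph{Journal of the American Statistical Association} 76, 598--606.

Bento, A.~M., N.~Miller, M.~Mookerjee and E.~Severnini (2023). A unifying approach to measuring climate change impacts and adaptation. \emph{Journal of Environmental Economics and Management} 121, 102843.

Burke, M., and K.~Emerick (2016). Adaptation to climate change: Evidence from US agriculture. \emph{American Economic Journal: Economic Policy} 8(3), 106--140.

Chalak, K., and D.~Kim (2021). Measurement error without the proxy exclusion restriction. \emph{Journal of Business \& Economic Statistics} 39, 200--216.

Chamberlain, G. (1982). Multivariate regression models for panel data. \emph{Journal of Econometrics} 18, 5--46.

Dell, M., B.~F.~Jones and B.~A.~Olken (2012). Temperature shocks and economic growth: Evidence from the last half century. \emph{American Economic Journal: Macroeconomics} 4(3), 66--95.

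Ghanem, D., F.~Pretis and D.~Schuurman (2026). To what extent can long-differencing capture climate adaptation? arXiv:2607.22028.

Gospodinov, N., I.~Lopez Gaffney and S.~Ng (2025). The economic impact of low- and high-frequency temperature changes. arXiv:2505.08950.

Griliches, Z., and J.~A.~Hausman (1986). Errors in variables in panel data. \emph{Journal of Econometrics} 31, 93--118.

Hillmer, S.~C., and G.~C.~Tiao (1982). An ARIMA-model-based approach to seasonal adjustment. \emph{Journal of the American Statistical Association} 77, 63--70.

Klepper, S., and E.~E.~Leamer (1984). Consistent sets of estimates for regressions with errors in all variables. \emph{Econometrica} 52, 163--183.

Lemoine, D. (2018). Estimating the consequences of climate change from variation in weather. NBER Working Paper 25008.

McCallum, B.~T. (1976). Rational expectations and the natural rate hypothesis: Some consistent estimates. \emph{Econometrica} 44, 43--52.

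M\'erel, P., and M.~Gammans (2021). Climate econometrics: Can the panel approach account for long-run adaptation? \emph{American Journal of Agricultural Economics} 103, 1207--1238.

Ng, S., and N.~Gospodinov (2026). Cross-section estimation of long-run relations using time-compressed data. arXiv:2608.25901.

Yule, G.~U. (1912). On the methods of measuring association between two attributes. \emph{Journal of the Royal Statistical Society} 75, 579--652.

\endgroup

\newpage
\appendix
\begin{center}\Large Supplementary Appendix\end{center}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:ceiling}}

(i) The range of $Q$ is orthogonal to $\iota$ and its eigenvalues are at most one, so $\bar Q\equiv M-Q\succeq0$. Each of $V$, $N$ and $W$ is linear in its subscript. Eq.\ \eqref{eq:sign} says that $N_M\ge W_M$ and $N_Q\ge W_Q$. Also $V_Q-N_Q=E[c'Qc]+E[c'Qw]\ge0$, and likewise for $M$. Both weights therefore lie in $(0,1]$, and $\kappa(Q)>-1$.

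If $N_{\bar Q}\le0$, then $N_M\le N_Q$ and $V_M\ge V_Q$, so $\kappa(Q)\le0$. Suppose that $N_{\bar Q}>0$. By Cauchy--Schwarz, $N_{\bar Q}^2\le V_{\bar Q}W_{\bar Q}$, so $V_{\bar Q}>0$. The inequality $(a+b)^2/(u+v)\le a^2/u+b^2/v$ for $u,v>0$ gives
\[
\frac{N_M}{V_Q+V_{\bar Q}}\le\frac{N_Q}{V_Q}+\frac{(\sqrt{N_M}-\sqrt{N_Q})^2}{V_{\bar Q}} .
\]
Therefore
\[
\kappa(Q)\le\frac{N_{\bar Q}^2}{V_{\bar Q}(\sqrt{N_M}+\sqrt{N_Q})^2}\le\frac{W_M-W_Q}{(\sqrt{W_M}+\sqrt{W_Q})^2}=\frac{1-\sqrt\rho}{1+\sqrt\rho}.
\]

(ii) Let $c=\zeta f$, where $f$ is a unit vector and $\zeta$ is independent of $w$ with mean zero and variance $v$. Then Eq.\ \eqref{eq:sign} holds with equality. If $Qf=f$, then $Mf=f$ and
\[
\kappa(Q)=\frac{W_M}{W_M+v}-\frac{W_Q}{W_Q+v}.
\]
This is continuous in $v$, vanishes at $v=0$, and equals the upper bound at $v=\sqrt{W_MW_Q}$. For $Q=P$, since $T\ge3$, we may instead take $f$ orthogonal to $\iota$ and $\ell$. Then $\kappa(P)=W_M/(W_M+v)-1$, which covers $(-1,0]$. \qed

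\subsection{Proof of Corollary \ref{cor:ceiling}}

The bound in Proposition \ref{prop:ceiling} decreases in $\rho$, so it suffices to show that $\rho\ge1/(T-1)$. Under (b), $\rho=\tr(Q)/(T-1)$ and $\tr(Q)\ge1$. Equality holds for $Q=P$, which also proves attainability.

Under (a), write $g(t-s)=E[(w_t-w_s)^2]$ for $s<t$. Since $\ell'\iota=0$,
\[
W_P=-\frac1{2\tau}\sum_{s<t}\ell_s\ell_t\,g(t-s),\qquad W_M=\frac1T\sum_{s<t}g(t-s).
\]
The inequality $(T-1)W_P\ge W_M$ is linear in $g$, and $g$ is a non-negative combination of the steps $1\{t-s\ge m\}$, $1\le m\le T-1$. It is enough to treat one step. Among pairs of periods at least $m$ apart, let $B_m$ be the number with one period in each window minus the number with both in the same window. With $j=T-m$, we must show that
\[
\frac{B_m}{\tau}\ge\frac{j(j+1)}{T(T-1)} .
\]
The right-hand side is at most $j/(T-1)\le1$.

Suppose that $m\le\tau$. At most $m(m-1)/2$ of the $\tau^2$ cross-window pairs are less than $m$ apart. Exactly $(\tau-m)(\tau-m+1)$ same-window pairs are at least $m$ apart. Hence
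\[
B_m\ge\tau^2-\tfrac12m(m-1)-(\tau-m)(\tau-m+1)=\tau+(m-1)\big(2\tau-\tfrac32m\big)\ge\tau .
\]
If $m>\tau$, no same-window pair counts. Pairing period $1$ with the last window gives $B_m\ge\min\{j,\tau\}$, so $B_m/\tau\ge j/(T-1)$. \qed

\subsection{Proof of Proposition \ref{prop:feedback}}

(i) We drop the subscript $Q$. Clearly $0\le\pi_t\le Q_{tt}$, and a row of $Q$ vanishes if its diagonal entry does. At the last $t$ with $Q_{tt}>0$ we thus have $\pi_t=Q_{tt}$. At the first such $t$, the vector $b=\sum_{s\ge t}e_s$ satisfies $Qb=Q\iota=0$, so $\pi_t=0$. Hence $0<\Pi<W$ and $1<h<\infty$.

Let $A=E[cw']D^{-1}$ and $v=c-Aw$. By Assumption \ref{as:fe}, $A$ is strictly lower triangular, and $E[vw']=0$ by construction. For any real $a$,
\[
x-aw=\sum_t\{(1-a)e_t+Ae_t\}\,w_t+v .
\]
The vector in braces vanishes before position $t$ and equals $1-a$ there. The $w_t$ are orthogonal to each other and to $v$, so
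\begin{equation}\label{eq:key}
V-2aN+a^2W=E[(x-aw)'Q(x-aw)]\ge(1-a)^2\,\Pi .
\end{equation}
Taking $a=0$ shows that $V>0$. At $a=1/(1\pm h)$ we have $(1-a)^2\Pi=a^2W$, so $V\ge2aN$. These two inequalities are $(1-h)/2\le N/V\le(1+h)/2$.

For sharpness, let $e_t+u_t$ attain $\pi_t$, where $u_t$ is supported on periods after $t$. The first-order condition $u_t'Q(e_t+u_t)=0$ gives $u_t'Qu_t=-e_t'Qu_t=Q_{tt}-\pi_t$. For real $r$, set
\begin{equation}\label{eq:extremal}
c=(1-r)\sum_tu_tw_t .
\end{equation}
Assumption \ref{as:fe} holds, and
\[
\omega=\frac{\Pi+r(W-\Pi)}{\Pi+r^2(W-\Pi)}=\frac{1+r(h^2-1)}{1+r^2(h^2-1)} .
\]
This is continuous in $r$ and equals $(1\pm h)/2$ at $r=1/(1\pm h)$.

(ii) For $P$, we have $W_P=\sigma^2$ and $\pi_T=1/(2\tau)$, with $u_T=0$. For $t<T$, let $u_t$ be $-\ell_t$ times the uniform probability vector on those periods of the last window that follow $t$. Then $\ell'(e_t+u_t)=0$, so $\pi_t=0$. Thus $h_P^2=2\tau$. For $M$, we have $W_M=(T-1)\sigma^2$. Since $b'Mb=\min_a\sum_s(b_s-a)^2$,
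\[
\pi_t=\min_a\{(t-1)a^2+(1-a)^2\}=1-1/t ,
\]
and so $\Pi_M=\sigma^2(T-H_T)$.

(iii) The entries of $A$ are now non-negative. For $a\le1$ and $t$ in the last window, $\ell'\{(1-a)e_t+Ae_t\}\ge1-a\ge0$. So Eq.\ \eqref{eq:key} holds for $a\le1$ with $W_P/2$ in place of $\Pi$. Taking $a=1/(1\pm\sqrt2)$ gives the bounds. For sharpness, use the $u_t$ from (ii) and restrict the sum in Eq.\ \eqref{eq:extremal} to $t\le\tau$. Feedback is non-negative for $r\le1$, and $\omega(P)=(1+r)/(1+r^2)$. This is continuous and equals $(1\pm\sqrt2)/2$ at $r=1/(1\pm\sqrt2)<1$.

(iv) The outer bounds follow by subtracting the ranges of the two weights. For the infimum, start from a process with $\omega(P)=(1+h)/2$. Add $\zeta f$ to $c$, where $f\neq0$ is orthogonal to $\iota$ and $\ell$, and $\zeta$ is independent with mean zero. This leaves $E[cw']$ and $\omega(P)$ unchanged, while $\omega(M)\to0$ as the variance of $\zeta$ grows.

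For the supremum, take the process above with $r=1/(1-h)$, so that $\omega(P)=(1-h)/2$. Put $\gamma=1-r=h/(h-1)$. Since $h\ge\sqrt2$, we have $\gamma^2\le(2+\sqrt2)^2<12$. For the class in (ii),
\[
E[c'Mw]=-\frac{\gamma\sigma^2}{T},\qquad E[c'Mc]=\gamma^2\sigma^2\Big(1+H_{\tau-1}-\frac{2\tau-1}{T}\Big).
\]
At $T=25$ and $\tau=10$ these moments give $\kappa(P)>2.56$. For the class in (iii), they are $-\gamma\tau\sigma^2/T$ and $\gamma^2\sigma^2(1-\tau/T)$. In both cases, using $V_M\ge\Pi_M$,
\[
1-\omega(M)=\frac{E[c'Mc]+E[c'Mw]}{V_M}\le\frac{12(1+H_{\tau-1})}{T-H_T}.
\]
The last claim follows because $H_T\le1+\log T$, so that $h_M=1+O(\log T/T)$. \qed

\subsection{Proof of Proposition \ref{prop:set}}

Let $U=E[wx']$. Given a positive diagonal $D=E[ww']$, Assumption \ref{as:fe} is equivalent to $U$ being upper triangular with $\diag U=D$. No feedback is equivalent to $U=D$. By Schur complements,
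\begin{equation}\label{eq:schur}
\begin{pmatrix}\Sigma&U'\\U&D\end{pmatrix}\succeq0\iff\Sigma\succeq U'D^{-1}U .
\end{equation}
In particular $\Sigma$ is nonsingular, and the condition is also equivalent to $D\succeq U\Sigma^{-1}U'$.

\emph{Necessity.} Take latent variables that generate the data with parameters $(\vartheta,d)$ and moments $U,D$. Eq.\ \eqref{eq:model} gives
\[
\eta\equiv M(y-\vartheta x)=-dMw+M\varepsilon .
\]
Multiplying by $x'$ and taking expectations yields $M(\vartheta\Sigma-\Gamma)=dMU$. This gives (i) when $d=0$. When $d\ne0$, the matrix $K=dU$ satisfies Eq.\ \eqref{eq:set} by Eq.\ \eqref{eq:schur}. The first two conditions in (iii) are immediate. If $E[\varepsilon w']=0$, then $\Omega(\vartheta)=E[\eta\eta']\succeq d^2MDM$, which is the third.

\emph{Sufficiency.} If $d\ne0$, set $U=K/d$ and $D=\diag U$. If $d=0$, set $U=D=\lambda_{\min}(\Sigma)I$. In both cases Eq.\ \eqref{eq:schur} holds and $E[\eta x']=-dMU$. Draw $\xi\sim N(0,D-U\Sigma^{-1}U')$ independently of $(x,y)$, and define
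\[
w^\dagger=U\Sigma^{-1}x+\xi,\quad c^\dagger=x-w^\dagger,\quad \varepsilon^\dagger=\eta+dMw^\dagger,\quad \alpha^\dagger=\iota'(y-\vartheta x+dw^\dagger)/T .
\]
Then $y=\vartheta x-dw^\dagger+\alpha^\dagger\iota+\varepsilon^\dagger$ identically. Also $E[w^\dagger x']=U$, $E[w^\dagger w^{\dagger\prime}]=D$ and $E[\varepsilon^\dagger x']=0$. Thus Eq.\ \eqref{eq:model} and Assumption \ref{as:fe} hold. Constant variance and no feedback hold under the stated conditions on $K$. If $d=0$, both hold automatically, and so does $E[\varepsilon^\dagger w^{\dagger\prime}]=0$.

It remains to obtain $E[\varepsilon^\dagger w^{\dagger\prime}]=0$ when $d\ne0$ and the third condition holds. Let $(x^\circ,w^\circ)$ be centered Gaussian with the covariance matrix in Eq.\ \eqref{eq:schur}. Let $\varepsilon^\circ\sim N(0,\Omega(\vartheta)-d^2MDM)$ be independent of it, and put $\eta^\circ=-dMw^\circ+\varepsilon^\circ$. Then $(x^\circ,\eta^\circ)$ has the same second moments as $(x,\eta)$. Write the linear projection $w^\circ=L_1x^\circ+L_2\eta^\circ+\xi^\circ$. Redefine $w^\dagger=L_1x+L_2\eta+\xi$, where $\xi$ is a copy of $\xi^\circ$ independent of $(x,y)$, and define the other latent variables as before. Now $(x,\eta,w^\dagger)$ has the same second moments as $(x^\circ,\eta^\circ,w^\circ)$. So $w^\dagger$ has moments $U,D$, and $\varepsilon^\dagger$ is orthogonal to both $x$ and $w^\dagger$. \qed

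\subsection{Proof of Corollary \ref{cor:set}}

Let $U,D$ be the true moments, and let the subscript $0$ denote leading $(T-1)\times(T-1)$ blocks. By the definition of canonical correlations,
\[
R_T^2=\lambda_{\max}(\Sigma^{-1}U'D^{-1}U),\qquad R_{T-1}^2=\lambda_{\max}(\Sigma_0^{-1}U_0'D_0^{-1}U_0).
\]
Take $(\vartheta,d)\in\Theta$ with its matrix $K$, setting $K=0$ if $d=0$. Since $M(\theta_L\Sigma-\Gamma)=\delta MU$, there is a vector $a$ such that
\begin{equation}\label{eq:diff}
K-\delta U=(\vartheta-\theta_L)\Sigma+\iota a' .
\end{equation}
The left-hand side is upper triangular. If $\vartheta\ne\theta_L$, then for each $s$ the entry $\Sigma_{ts}$ is the same for all $t>s$, so (C1) fails. Under no feedback the left-hand side is diagonal. Then $\Sigma_{ts}$ is the same for all $t\ne s$, and by symmetry (C2) fails. Hence $\vartheta=\theta_L$.

The last row of Eq.\ \eqref{eq:diff} now gives $a_s=0$ for $s<T$, so $K$ and $\delta U$ agree outside the last column. In particular $K_{11}=\delta\sigma_1^2$, which shows that $d$ has the sign of $\delta$.

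(i) The choice $K=\delta U$ satisfies Eq.\ \eqref{eq:set} exactly when $d/\delta>0$ and $(d/\delta)\Sigma\succeq U'D^{-1}U$, that is, when $d/\delta\ge R_T^2$. Conversely, the last row of any admissible $K$ vanishes outside the last column. The leading block of the inequality in Eq.\ \eqref{eq:set} therefore reads $(d/\delta)\Sigma_0\succeq U_0'D_0^{-1}U_0$, so $d/\delta\ge R_{T-1}^2$.

(ii) If $K$ and $U$ both have constant diagonals, or both are diagonal, then $a_T=0$ as well. So $K=\delta U$ is the only candidate.

(iii) With $K=\delta U$, the additional condition is $d\delta\sigma^2M\preceq\delta^2\sigma^2M+M E[\varepsilon\varepsilon']M$. This is equivalent to $d\delta\sigma^2\le\delta^2\sigma^2+\lambda_\varepsilon$. \qed

\subsection{Proof of Corollary \ref{cor:exact}}

(i) Since $q\le T-2$, some $z\ne0$ has $z_T=0$ and $z'F=0$. Then $z'x=z'(I+A)w$ is a nonzero linear combination of $x_1,\dots,x_{T-1}$ and also of $w_1,\dots,w_{T-1}$.

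(ii) Write $Q=\sum_jf_jf_j'$. By the definition of $R_T$ and Cauchy--Schwarz,
\[
N_Q\le R_T\sum_j\sqrt{E[(f_j'x)^2]\,E[(f_j'w)^2]}\le R_T\sqrt{V_QW_Q}.
\]
Because $0<W_Q\le N_Q$, we get $0<\omega(Q)\le R_T^2W_Q/N_Q\le R_T^2$. The same holds for $\omega(M)$, so their difference is less than $R_T^2$ in absolute value. \qed

\subsection{Proof of Corollary \ref{cor:test}}

By Proposition \ref{prop:set}(i), $\mathcal H$ holds exactly when some model without adaptation generates the distribution of the data. This gives (i). Part (ii) follows from Proposition \ref{prop:set}(iii) and the identification of the sign of $\delta$ in Corollary \ref{cor:set}. \qed

\subsection{Proof of Proposition \ref{prop:power}}

(i) Here $U=D=\sigma^2I$, so $R_T^2=\sigma^2/\lambda_{\min}(\Sigma)$ and $E[(w-\sigma^2p)x']=0$. In
\[
y=\theta_Lx-\delta\sigma^2p+\alpha\iota+\{\varepsilon-\delta(w-\sigma^2p)\},
\]
the term in braces is orthogonal to $x$, and hence to $p$. The regressors $Mx$ and $Mp$ are not collinear. Otherwise $M\Sigma$ would be a multiple of $M$, which by the symmetry of $\Sigma$ contradicts (C2).

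(ii) Let $\tilde p=M(p-kx)$, where $k=E[x'Mp]/V_M$. Each test studentizes a statistic
\[
S_n=n^{-1/2}\sum_i(\hat Jx_i)'y_i,\qquad\text{where}\quad \iota'\hat J=0,\quad \sum_i(\hat Jx_i)'x_i=0,\quad \hat J\to_pJ\ne0 .
\]
For the filter comparison, $J=Q/V_Q-M/V_M$. For the test on $p$, $Jx=\tilde p$ by the Frisch--Waugh--Lovell theorem. The two constraints on $\hat J$ give
\[
S_n=\tr\Big(\hat J'\Big\{n^{-1/2}\sum_i\varepsilon_ix_i'-b\,n^{-1}\sum_iw_ix_i'\Big\}\Big)\to_dN\big(-b\,E[(Jx)'w],\ \sigma_\varepsilon^2E\|Jx\|^2\big).
\]
Since $\iota'J=0$ and $E[(Jx)'x]=0$, we have $E[(Jx)'w]=\sigma^2E[(Jx)'p]=\sigma^2E[(Jx)'\tilde p]$. By Cauchy--Schwarz, the squared mean of the limit divided by its variance is at most $b^2\sigma^4E\|\tilde p\|^2/\sigma_\varepsilon^2$, with equality when $Jx=\tilde p$. Asymptotic power increases in this ratio. \qed

\section{Exact range of the capture ratio under feedback}\label{app:exact}

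Let $\bar P=M-P$. For $t<T$ and $\nu>0$, let $Z_t$ consist of rows $t+1,\dots,T$ of the two-column matrix $(Me_t,Pe_t)$. Let $Q_t(\nu)$ be the principal block of $\bar P+\nu P$ on the same periods. Define the $2\times2$ matrix $G(\nu)=\sum_{t<T}Z_t'Q_t(\nu)^{-1}Z_t$.

\begin{proposition}
Under Assumption \ref{as:fe} and constant variance, the range of $\kappa(P)$ is the set of values of
\[
\frac{T-1+a_1}{T-1+2a_1+s_1+s_2}-\frac{1+a_2}{1+2a_2+s_2}
\]
over all $a\in\mathbb R^2$ and $s_1,s_2\ge0$ such that $s_1+\nu s_2\ge a'G(\nu)^{-1}a$ for every $\nu>0$.
\end{proposition}

\begin{proof}
Each $Q_t(\nu)$ is positive definite, because the null space of $\bar P+\nu P$ is spanned by $\iota$. So is $G(\nu)$, because the strictly lower triangular parts of $M$ and $P$ are linearly independent when $T\ge3$.

Normalize $\sigma^2=1$ and write $c=Aw+v$ as in the proof of Proposition \ref{prop:feedback}. Then $\kappa(P)$ equals the displayed expression with $a=(\tr MA,\tr PA)'$, $s_1=E[c'\bar Pc]$ and $s_2=E[c'Pc]$. The component $v$ can raise $s_1$ and $s_2$ separately by any amounts. For fixed $a$, the attainable $(s_1,s_2)$ therefore form the set
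\[
C_a=\{(s_1,s_2):\ s_1\ge\|\bar PA\|_F^2,\ s_2\ge\|PA\|_F^2\ \text{ for some }A\in\mathcal A_a\},
\]
where $\mathcal A_a$ is the nonempty affine space of strictly lower triangular matrices with $(\tr MA,\tr PA)'=a$.

The set $C_a$ is convex and stable under increases of either coordinate. It is closed, because the two norms depend only on $MA$ and their squares sum to $\|MA\|_F^2$. A point outside $C_a$ is thus strictly separated from it by a linear form with non-negative coefficients. Since $C_a$ lies in the non-negative quadrant, the coefficients can be perturbed to be positive. Hence $(s_1,s_2)\in C_a$ if and only if, for all $\nu>0$,
\[
s_1+\nu s_2\ge\min\Big\{\sum_{t<T}u_t'Q_t(\nu)u_t:\ \sum_{t<T}Z_t'u_t=a\Big\},
\]
where $u_t$ collects the free entries of column $t$ of $A$. This least-squares problem has value $a'G(\nu)^{-1}a$.
\end{proof}

\end{document}
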